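\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfencoding=auto]{hyperref}

\title{Knots with non-integral trace via reduction modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Reid and Rouse that infinitely many hyperbolic knot groups contain an element whose trace is an algebraic non-integer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a hyperbolic knot, with $S^3\setminus K=\HH^3/\G$. Rigidity forces every trace in $\G$ to be an algebraic number \cite[Theorem 3.1.2]{MR}. By a theorem of Bass \cite{Bass}, these numbers are all algebraic integers unless $S^3\setminus K$ contains a closed embedded essential surface. Following Reid and Rouse \cite{RR}, we say that $K$ has \emph{integral trace} if they are all algebraic integers, and \emph{non-integral trace} otherwise. This note gives a new proof of their main result.

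\begin{theorem}[Reid--Rouse]\label{main}
Infinitely many hyperbolic knots in $S^3$, with pairwise non-homeomorphic complements, have non-integral trace.
\end{theorem}

\noindent The proof in \cite{RR}, the only earlier one we know, uses cyclic branched covers over a component of the link \texttt{L11n106}. Calculations in SnapPy and Mathematica produce a polynomial of degree $24$ satisfied by a certain trace. A theorem of Dvornicich and Zannier and $24$ further machine checks then show that infinitely many of its specializations are irreducible. The analogue of Theorem \ref{main} for $2$-component links had been proved by Chesebro and DeBlois \cite{ChD}.

We use different knots and compute nothing about their hyperbolic structures. A knot group with integral trace has a non-abelian reduction modulo a prime above $2$, and we choose knots for which no such reduction can exist.

The first of these steps is a variant of a lemma of Hoffman \cite[Lemma 3.2]{Hof}, which shows that a meridian in an integral knot group survives reduction modulo every prime. The idea of gluing two torus knot exteriors so as to leave few representations is due to Motegi \cite{Mot}, and Zentner \cite{Zen} used the quotients of Motegi's manifolds to obtain knots with few meridian-traceless $\mathrm{SU}(2)$-representations. We follow their construction, with a different gluing and with parameters suited to characteristic $2$.

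\section{The basic obstruction}\label{basic}

Throughout, $\F$ is an algebraic closure of $\F_2$. For a knot $K$ with meridian $m$, let
$$\Delta(K)=\pi_1(S^3\setminus K)/\langle\!\langle m^2\rangle\!\rangle .$$
This is the fundamental group of the orbifold $S^3$ with cone angle $\pi$ along $K$. It contains the fundamental group of the double branched cover of $K$ with index $2$.

\begin{lemma}\label{reduce}
If a hyperbolic knot $K$ has integral trace, then there is a homomorphism $\Delta(K)\to\SL(2,\F)$ whose image has more than two elements.
\end{lemma}

\begin{proof}
Lift $\G\cong\pi_1(S^3\setminus K)$ to $\SL(2,\CC)$, and conjugate it into $\SL(2,k)$ for a number field $k$ (see \cite[\S\S 3.1--3.2]{MR}). Let $R$ be the localization of the ring of integers of $k$ at a prime above $2$. It is a discrete valuation ring, and we write $\p$ for its maximal ideal.

Being irreducible, $\G$ contains a basis $g_1,\dots,g_4$ of $M_2(k)$. If $g_1^*,\dots,g_4^*$ is the dual basis for the trace form, then $g=\sum_j\tr(gg_j)g_j^*$ for all $g\in\G$. The traces lie in $R$, so the entries of elements of $\G$ have bounded denominators. Hence the $R$-span of $\G\cdot R^2$ is a $\G$-invariant free $R$-module of rank $2$, and after a change of basis $\G\subset\SL(2,R)$.

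Now reduce modulo $\p$. A meridian has trace $\pm2$, so its reduction has trace $0$ and, by Cayley--Hamilton, has square $-I=I$. Thus reduction induces a homomorphism $\Delta(K)\to\SL(2,R/\p)\subset\SL(2,\F)$.

Suppose that its image has at most two elements. For each $j\geq1$, the kernel of $\SL(2,R/\p^j)\to\SL(2,R/\p)$ is a finite $2$-group, so the image of $\G$ in $\SL(2,R/\p^j)$ is a finite $2$-group too. As a quotient of a knot group it has cyclic abelianization, and so it is cyclic by the Burnside basis theorem. Every commutator in $\G$ is therefore congruent to $I$ modulo every power of $\p$. This makes $\G$ abelian, a contradiction.
\end{proof}

It is now enough to find infinitely many hyperbolic knots whose orbifold groups have no such homomorphism.

\section{Details about \texorpdfstring{$K_n$}{Kn}}\label{details}

Fix $n\geq2$, put $N=2^n$, and set
$$(p_1,q_1)=(N-1,\,N+1),\qquad (p_2,q_2)=(N^2+1,\,N^4+1).$$
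These are odd integers greater than $1$. Each pair is coprime, since $q_i\equiv2\pmod{p_i}$, and
\begin{equation}\label{product}
p_1q_1p_2q_2+1=N^8 .
\end{equation}

\subsection{Construction}\label{construction}
For $i=1,2$, the map
$$f_i:S^3\subset\CC^2\longrightarrow\CC\cup\{\infty\},\qquad f_i(z,w)=z^{p_i}/w^{q_i},$$
is a Seifert fibration. Its regular fibers are $(p_i,q_i)$-torus knots, and it has exceptional fibers of orders $p_i$ and $q_i$ over $0$ and $\infty$. Let $D\subset\CC\cup\{\infty\}$ be the complement of the open disk of radius $1/2$ about $1$. Then $E_i=f_i^{-1}(D)$ is a torus knot exterior. Orient a meridian $\mu_i$ and a null-homologous longitude $\lambda_i$ so that the regular fiber is
\begin{equation}\label{fiber}
h_i=\mu_i^{p_iq_i}\lambda_i .
\end{equation}
Recall that $h_i$ is central in $\pi_1(E_i)$.

The rotation $\tau(z,w)=(\bar z,\bar w)$ preserves $E_i$, reverses the direction of the fibers, and covers the reflection of $D$ in the real axis. In suitable coordinates it acts on $\partial E_i=\R^2/\Z^2$ as $-1$. The quotient $E_i/\tau$ is a ball, since it is bounded by a sphere in $S^3/\tau\cong S^3$.

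Glue $E_1$ to $E_2$ by the linear map of boundary tori for which
\begin{equation}\label{gluing}
\mu_2=\lambda_1,\qquad \lambda_2=\mu_1^{-1}.
\end{equation}
Call the resulting manifold $Y_n$, and the common torus $T$. A linear map commutes with $-1$, so the two involutions combine to give an involution $\tau$ of $Y_n$. Its quotient is a union of two balls. Thus $Y_n$ is the double cover of $S^3$ branched over a link, which we call $K_n$.

The group $H_1(Y_n;\Z)$ is generated by $\mu_1$ and $\mu_2$, so it vanishes by \eqref{gluing}. For the double branched cover of an $r$-component link, the first homology with $\Z/2$ coefficients has dimension $r-1$. Hence $K_n$ is a knot.

\subsection{Hyperbolicity}\label{hyperbolicity}
We use Bonahon and Siebenmann's list of the non-hyperbolic arborescent links, for which Futer and Gu\'eritaud published a proof. The arborescent knots include every prime knot that is the union of two tangles, each a sum of two rational tangles. For knots, the list reads as follows.

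\begin{theorem}[{\cite[Theorem 1.5]{FG}}]\label{BS}
A non-hyperbolic arborescent knot either bounds an unknotted band or is, up to reflection, a pretzel knot $P(p,q,r,-1)$ with $p,q,r\geq2$ and $1/p+1/q+1/r\geq1$.
\end{theorem}

\noindent These exceptions are trivial knots, two-strand torus knots and pretzel knots, so their double branched covers are all Seifert fibered \cite{Mon}.

\begin{lemma}\label{hyp}
The knots $K_n$, $n\geq2$, are hyperbolic, and their complements are pairwise non-homeomorphic.
\end{lemma}

\begin{proof}
Each $E_i$ is irreducible, has incompressible boundary, and has a unique Seifert fibration up to isotopy. By \eqref{product}--\eqref{gluing}, the fibers $h_1$ and $h_2$ have intersection number $\pm N^8\neq0$ on $T$. So $Y_n$ is irreducible, with JSJ decomposition $E_1\cup_TE_2$. In particular $Y_n$ is not Seifert fibered, and it determines $n$ through the orders of the exceptional fibers. The knots $K_n$ are therefore distinct, even up to reflection, and so are their complements \cite{GL}.

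The knot $K_n$ is prime, because $Y_n$ is irreducible and only the trivial knot has double branched cover $S^3$ \cite{Wal}. The tangle $E_i/\tau$ is a sum of two rational tangles, namely the quotients of fibered neighborhoods of the two exceptional fibers. (This is Montesinos's standard description \cite{Mon}; see \cite[\S6]{Zen} for diagrams.) Hence $K_n$ is arborescent. Since $Y_n$ is not Seifert fibered, Theorem \ref{BS} shows that $K_n$ is hyperbolic.
\end{proof}

\subsection{The orbifold group}\label{group}
Choose a base point on $T$ not fixed by $\tau$. Let $\Delta_i$ and $\Delta_T$ be the orbifold fundamental groups of $E_i/\tau$ and $T/\tau$. Then $\Delta_T\subset\Delta_i\subset\Delta(K_n)$, and these three groups contain $\pi_1(T)$, $\pi_1(E_i)$ and $\pi_1(Y_n)$ respectively with index $2$.

The group $\Delta_i$ acts on the space of fibers of the universal cover of $E_i$, with kernel $\langle h_i\rangle$. So $\Delta_i/\langle h_i\rangle$ is the fundamental group of the $2$-orbifold obtained by folding $D$, with its two cone points, along the real axis. This orbifold is a half disk with three consecutive mirrors $[0,1/2]$, $[-\infty,0]$ and $[3/2,\infty]$, which meet at angle $\pi/p_i$ at $0$ and at angle $\pi/q_i$ at $\infty$. Writing $a_i,b_i,c_i$ for the reflections in these mirrors, we have
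\begin{equation}\label{coxeter}
\Delta_i/\langle h_i\rangle=\big\langle\, a_i,b_i,c_i \ \big|\ a_i^2=b_i^2=c_i^2=(a_ib_i)^{p_i}=(b_ic_i)^{q_i}=1\,\big\rangle .
\end{equation}
The circle $\partial D$ folds to an arc joining the first mirror to the third. Consequently $\pi_1(T)$ maps onto $\langle a_ic_i\rangle$, while $a_i$ and $c_i$ are images of elements of $\Delta_T\setminus\pi_1(T)$.

From this description we will deduce the following in \S\ref{trivial}.

\begin{proposition}\label{norep}
Every homomorphism $\rho:\Delta(K_n)\to\SL(2,\F)$ is trivial on $\pi_1(Y_n)$, and so has image of order at most $2$.
\end{proposition}

\noindent Theorem \ref{main} follows at once. By Lemma \ref{hyp} the $K_n$ are hyperbolic knots with pairwise non-homeomorphic complements, and by Lemma \ref{reduce} and Proposition \ref{norep} none of them has integral trace.

\section{Proving triviality}\label{trivial}

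We now prove Proposition \ref{norep}. Write $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. We need two elementary facts about $g\in\SL(2,\F)$.

\begin{itemize}
\item[(a)] If $g\neq I$, then $g$ is not scalar, so its centralizer is abelian. The centralizer of $u(1)$ is $\{u(x):x\in\F\}$.
\item[(b)] If the order of $g$ is a power of $2$, then both eigenvalues of $g$ equal $1$. So $\tr g=0$, and $g$ is either $I$ or conjugate to the involution $u(1)$.
\end{itemize}

\noindent Suppose, for a contradiction, that $\rho$ is non-trivial on $\pi_1(Y_n)$. We make two claims.

\medskip
\noindent\textbf{1.} \emph{We have $\rho(h_1)=\rho(h_2)=I$, and $\rho(\pi_1(T))$ has order $2$.}
\medskip

\noindent Given this, $\rho$ induces a representation of each of the groups \eqref{coxeter}. Let $A_i,B_i,C_i$ be the images of $a_i,b_i,c_i$, and put $s_i=\tr(A_iB_i)$ and $t_i=\tr(B_iC_i)$.

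\medskip
\noindent\textbf{2.} \emph{The traces $s_1,t_1,s_2,t_2$ are non-zero, and $t_2/s_2=(t_1/s_1)^{\pm1}$.}
\medskip

\noindent\emph{Proof of} \textbf{1.} A meridian normally generates a knot group. So if $\rho$ killed either $\mu_i$, it would kill $\pi_1(E_i)$, hence the other meridian, and hence all of $\pi_1(Y_n)$. Thus $\rho(\mu_i)\neq I$ for both $i$, and by \eqref{gluing} also $\rho(\lambda_i)\neq I$ for both $i$. Since $\lambda_i$ lies in the commutator subgroup of $\pi_1(E_i)$, the group $\rho(\pi_1(E_i))$ is non-abelian. It centralizes $\rho(h_i)$, so $\rho(h_i)=I$ by (a).

Now \eqref{fiber} and \eqref{gluing} give
$$\rho(\mu_2)=\rho(\mu_1)^{-p_1q_1}\quad\text{and}\quad\rho(\mu_1)=\rho(\mu_2)^{p_2q_2}.$$
Hence $\rho(\mu_1)$ generates $\rho(\pi_1(T))$, and $\rho(\mu_1)^{N^8}=I$ by \eqref{product}. By (b), $\rho(\mu_1)$ has order $2$.

\medskip
\noindent\emph{Proof of} \textbf{2.} Conjugate $\rho$ so that $\rho(\pi_1(T))=\{I,u(1)\}$. The group $\rho(\Delta_T)$ normalizes this subgroup, and so centralizes $u(1)$. By (a), the coset $\Delta_T\setminus\pi_1(T)$ therefore has image $\{u(x),u(x+1)\}$ for some $x\in\F$. By \S\ref{group}, this set contains $A_i$ and $C_i$, and $A_iC_i=u(1)$. Thus
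$$\{A_1,C_1\}=\{u(x),u(x+1)\}=\{A_2,C_2\}.$$

Let $\beta_i$ be the lower left entry of $B_i$. Since $B_i^2=I$, we have $\tr B_i=0$ by (b). So $\tr(u(y)B_i)=y\beta_i$ for all $y\in\F$, and
$$\{s_i,t_i\}=\{x\beta_i,\ (x+1)\beta_i\}.$$
It remains to check that $\beta_i$, $x$ and $x+1$ are non-zero. If $\beta_i=0$, then $B_i$ has the form $u(y)$ by (b), and $\rho(\Delta_i)$ is abelian. We saw above that it is not. If $x$ or $x+1$ is zero, then $A_1$ or $C_1$ equals $I$. As $p_1$ and $q_1$ are odd, the relations \eqref{coxeter} then force $B_1=I$, contrary to $\beta_1\neq0$.

\medskip
To finish, consider the subfield $\F_{N^2}\subset\F$. If $g\in\SL(2,\F)$ has order dividing $N^2-1$ or $N^2+1$, then an eigenvalue $\zeta$ of $g$ satisfies $\zeta^{N^2}=\zeta^{\pm1}$. So $\tr g=\zeta+\zeta^{-1}$ equals its own $N^2$-th power, and lies in $\F_{N^2}$. Since $p_1q_1=N^2-1$ and $p_2=N^2+1$, the relations \eqref{coxeter} show that $s_1,t_1,s_2\in\F_{N^2}$. By Claim \textbf{2}, $t_2\in\F_{N^2}$ as well.

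An eigenvalue $\xi$ of $B_2C_2$ is a root of $X^2-t_2X+1$, so it lies in $\F_{N^4}$ and $\xi^{N^4-1}=1$. But also $\xi^{N^4+1}=\xi^{q_2}=1$. Hence $\xi^2=1$, and $t_2=\xi+\xi^{-1}=0$. This contradicts Claim \textbf{2}, and Proposition \ref{norep} is proved.\qed

\section{Comments and a question}\label{questions}

\noindent\textbf{The primes above $2$:} The proof of Lemma \ref{reduce} uses only that the traces are integral at a single prime of $k$ above $2$. So for the knots $K_n$, \emph{every} prime above $2$ divides the denominator of some trace. On the other hand, unlike the proof in \cite{RR}, ours does not single out an element whose trace is non-integral.

\medskip
\noindent\textbf{Odd primes:} For any prime $\ell$, the same proof shows that a hyperbolic knot group whose traces are integral at some prime above $\ell$ has a representation in $\SL(2,\overline{\F}_\ell)$ with unipotent meridians, whose image is not an $\ell$-group. Only for $\ell=2$ does this bring in the double branched cover. The tables in \cite{RR} contain knots whose traces fail to be integral above odd primes, which suggests the following.

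\medskip
\noindent\textbf{Question:} \emph{Given an odd prime $\ell$, are there infinitely many hyperbolic knots whose traces fail to be integral at every prime above $\ell$?}

\end{document}
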